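\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\cd}{\tilde c^{\dagger}}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title*{Kinetic Antiferromagnetism of Fermions in Checkerboard and Pyrochlore Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{Nagaoka's theorem identifies every ground state of the infinite-$U$ Fermi-Hubbard model with one unfrustrated hole. We prove a counterpart for frustrated holes in two and three dimensions. On periodic checkerboard and pyrochlore lattices with $N$ sites, every one-hole ground state has spin $1/2$, the degeneracy is exactly $N+2$, and the two-hole ground state is a unique singlet in which the holes are deconfined. We then treat a finite hole density $\delta$, where no exact ground state is known. In $D$ dimensions, the energy per hole exceeds $-4t$ by an amount between $c\,t\delta^{2+2/D}$ and $C\,t\delta^{2/D}$. Hence the Mott insulator is doped continuously and does not coexist with a hole-rich phase. As $\delta\to0$, the spin correlations around a hole tend to the most antiferromagnetic value possible. For lattices of larger corner-sharing cells, we determine the corresponding excess energy within a constant factor at all fillings. The lower bounds rest on an adaptive choice of spin quantization axes.}

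\section{Introduction}

\subsection{Studying kinetic magnetism with ultracold gases}

A dopant moving through a Mott insulator rearranges the spins along its path. Its kinetic energy therefore depends on the spin state, and it can produce magnetism even when superexchange is absent. Quantum gas microscopes resolve this effect site by site, as reviewed by Bakr, Ba and Prichard~\cite{review}. On the triangular lattice, the Princeton and Harvard groups imaged ferromagnetic correlations around doublons and antiferromagnetic correlations around holes~\cite{polarons}.

The two cases described in Ref.~\cite{review} rest on different foundations. The ferromagnetic case is covered by Nagaoka's theorem, which fixes the spin and degeneracy of the ground state for one dopant at infinite $U$~\cite{nagaoka}. The antiferromagnetic case, often called the counter-Nagaoka effect, rests mainly on interference arguments and numerics~\cite{hs}. Theorems that identify the ground-state spin structure are available for chains and trees of corner-sharing cells~\cite{kim,zg,pesh}. Their proofs use the absence of loops passing through several cells.

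For lattices with such loops, the known exact results construct particular ground states. Brandt and Giesekus wrote the Hamiltonian as a sum of squares and found Gutzwiller-projected states that it annihilates~\cite{bg}. Mielke extended the construction to line graphs, which gives the exact energy for one and two holes on the checkerboard and pyrochlore lattices~\cite{mielke}. Tasaki proved uniqueness for a class of these models at two fermions per cell~\cite{tasaki}. For corner-sharing tetrahedra, however, that filling is the undoped insulator. Giesekus and Brandt noted that uniqueness for one hole on the checkerboard lattice was open, as was any finite density of holes beyond the solvable range~\cite{gb}.

The tetrahedral lattices returned to attention when Glittum \emph{et al.}\ identified their ground states as resonating valence bond (RVB) liquids~\cite{glittum}. On clusters of 16 and 32 sites they found numerically 18 and 34 one-hole ground states, a unique two-hole ground state, and no attraction between holes. Zhang and Glittum explained the degenerate states within Mielke's construction~\cite{zg}. To our knowledge, it has not been proved that large lattices have no other ground states. Nor has it been proved that holes at finite density do not collect into a droplet.

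Here we settle both questions. Theorem~\ref{thm:class} finds all ground states with one or two holes, and Theorem~\ref{thm:holon} shows that their charge is deconfined. Theorems~\ref{thm:energy} and~\ref{thm:polaron} bound the energy and the hole-spin-spin correlations at every doping, uniformly in the system size. In this last respect the results go beyond the single-dopant setting of Nagaoka's theorem.

\subsection{The Hubbard model on corner-sharing lattices}

Let $G$ be a finite, connected, simple bipartite graph in which every vertex has the same even degree $z\ge4$. We assume that any edge can be mapped to any other by a symmetry of $G$. The atoms live on the $N$ edges of $G$, which we call \emph{sites}. The $z$ sites around a vertex form a \emph{cell} $T$. There are $2N/z$ cells, and each site belongs to two of them.

The main case is $z=4$, where the cells are tetrahedra. An $L\times L$ square torus with even $L\ge4$ gives the checkerboard lattice. A periodic diamond lattice of $L\times L\times L$ cubic unit cells gives the pyrochlore lattice. A simple cubic torus of even side $L\ge4$, with $z=6$, gives the lattice of octahedra of Ref.~\cite{bg}.

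At $U=\infty$ the Hamiltonian is
\begin{equation}
\hat H=-t\sum_T\sum_{x\ne y\in T}\sum_{\sigma}\cd_{x\sigma}\tilde c_{y\sigma},\qquad t>0,
\end{equation}
where $\cd_{x\sigma}$ is the creation operator projected onto the space without doublons. This is the usual sign of the tunneling, for which holes are frustrated. We write $m$ for the number of atoms, $N_h=N-m$ for the number of holes, $\delta=N_h/N$ for the hole density and $E$ for the ground-state energy.

The operators $\cd_{x\sigma}$ anticommute, and the product of two of them on the same site vanishes. We identify each state with the polynomial in the $\cd_{x\sigma}$ that creates it from the vacuum. The Hilbert space is then an algebra $\cA=\bigoplus_m\cA_m$, graded by atom number. Its one-atom part is $V=\bigoplus_xV_x$, where $V_x$ is the spin space of site $x$. An orbital $v\in V$ acts by multiplication, $v^*$ denotes the adjoint operator, and $\|v\psi\|\le\|v\|\,\|\psi\|$.

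Let $\hat n^h_x$ project onto a hole at $x$, and put $\hat n^h_T=\sum_{x\in T}\hat n_x^h$ and $\alpha_{T\sigma}=\sum_{x\in T}\cd_{x\sigma}$. Since $\sum_\sigma\tilde c_{x\sigma}\cd_{x\sigma}=2\hat n_x^h$,
\begin{equation}
\label{eq:QT}
\hat Q_T:=\sum_\sigma\alpha_{T\sigma}^*\alpha_{T\sigma}
=2\hat n^h_T-\sum_{x\ne y\in T}\sum_\sigma\cd_{x\sigma}\tilde c_{y\sigma}.
\end{equation}
Summing over cells gives the Brandt-Giesekus identity~\cite{bg},
\begin{equation}
\label{eq:sos}
\hat H=-4tN_h+t\hat Q,\qquad \hat Q=\sum_T\hat Q_T\ge0 .
\end{equation}

The orbital $\sum_Tf_T\alpha_{T\sigma}$ has amplitude $f_T+f_{T'}$ on the site shared by $T$ and $T'$. It vanishes only if $f$ is a constant times the sublattice sign of $G$. The $\alpha_{T\sigma}$ therefore span a space of dimension
\begin{equation}
m_*=4N/z-2 .
\end{equation}
For tetrahedra, $m=m_*$ means two holes. For each spin, the Gram matrix of the $\alpha_{T\sigma}$ equals the graph Laplacian of $G$ up to sublattice signs. Let $\epsilon_1\ge\dots\ge\epsilon_{m_*}>0$ be the nonzero Laplacian eigenvalues, with multiplicities doubled for spin. A singular value decomposition gives orthonormal orbitals $v_i$ such that
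\begin{equation}
\label{eq:modes}
\hat Q=\sum_{i=1}^{m_*}\epsilon_i\,v_i^*v_i .
\end{equation}
These are the single-particle eigenstates that lie below the flat band.

\section{Theoretical techniques}

Three tools are needed. The first finds all states annihilated by a set of projected creation operators. The second supplies correlation inequalities. The third bounds the energy when there are too few atoms for $\hat Q$ to vanish.

\subsection{Factoring out a Fermi sea}

For free fermions, a state annihilated by the creation operators of some orbitals must have all those orbitals filled. After Gutzwiller projection this can fail, since creation may also be blocked by an atom of the opposite spin. At half filling, every state is annihilated. The following lemma gives a counting condition under which the free-fermion conclusion survives.\footnote{It is analogous to the de Rham-Saito division lemma for exterior algebras~\cite{saito}. The connectivity theorem for disjoint matroid bases in Ref.~\cite{hanaka} is a combinatorial relative of the case $k=1$.}

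In this subsection $\Lambda$ is any finite set of sites, and the $V_x$ may have any finite dimension. Let $W$ be a $d$-dimensional complex vector space with a linear map $w\mapsto(w_x)_{x\in\Lambda}$ into $V$. The map need not be injective, and we also write $w$ for the image. Let $\omega\in\cA_d$ be the product of the images of a basis of $W$, so that $w\omega=0$ for every $w\in W$. For $X\subseteq\Lambda$ set
\begin{equation}
W(X)=\{w\in W:\ w_x=0\text{ for all }x\notin X\},\qquad d(X)=\dim W(X).
\end{equation}
For an integer $k$, we say that $W$ has \emph{surplus $k$} if
\begin{equation}
|X|\ge d(X)+k\quad\text{whenever }d(X)>0 .
\end{equation}
We write $W\cA$ for the span of the products $w\chi$ with $w\in W$ and $\chi\in\cA$.

\begin{lemma}
\label{lem:div}
Suppose that $W$ has surplus $k$.

(a) If $m<d+k$ and $\psi\in\cA_m$ obeys $w\psi=0$ for all $w\in W$, then $\psi\in\omega\cA$.

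(b) If $j\le k$ and $\phi\in\cA_j$ obeys $\omega\phi=0$, then $\phi\in W\cA$.
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$, for all $W$ and $k$ at once. If $d=0$, then $\omega=1$ and both claims are trivial. If $\Lambda$ is empty and $d>0$, then $k\le-d$. Thus $m$ and $j$ are negative and there is nothing to prove.

Otherwise fix a site $x$ and a basis $e_\sigma$ of $V_x$. Let $\cA'$ be the algebra of $\Lambda'=\Lambda\setminus\{x\}$. Every state has a unique expansion
\begin{equation}
\psi=\psi'+\sum_\sigma e_\sigma\psi_\sigma,\qquad \psi',\psi_\sigma\in\cA',
\end{equation}
and $\psi\mapsto\psi'$ respects products. If $w_x=0$ for all $w$, then $W$ has surplus $k$ on $\Lambda'$, and both claims follow by applying the induction hypothesis to each component. Assume from now on that some $w_x\ne0$.

We use two smaller problems on $\Lambda'$, both with the map $w\mapsto w'$. The first is $W$ itself. Its dimension function is $X\mapsto d(X\cup\{x\})$, so it has surplus $k-1$.

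For the second, choose a linear functional $\ell$ on $V_x$ such that $w\mapsto\ell(w_x)$ is nonzero on every space $W(X\cup\{x\})$ on which $w\mapsto w_x$ is nonzero. This excludes only finitely many proper subspaces of functionals, so $\ell$ exists. Let $W_1=\{w:\ell(w_x)=0\}$, which has dimension $d-1$, and let $d_1$ be its dimension function on $\Lambda'$. If $W(X\cup\{x\})=W(X)$, then $d_1(X)=d(X)$. Otherwise $d_1(X)=d(X\cup\{x\})-1$. In both cases $|X|\ge d_1(X)+k$ whenever $d_1(X)>0$, so $W_1$ has surplus $k$.

Choose $w_0\in W$ with $\ell(w_{0,x})=1$, and write $\omega=w_0\omega_1$, where $\omega_1$ is the product of a basis of $W_1$. The normalization of $\omega$ is immaterial. Define $\iota\psi=\sum_\sigma\ell(e_\sigma)\psi_\sigma$. Then
\begin{equation}
\label{eq:leibniz}
\iota(w\psi)=\ell(w_x)\,\psi'-w'\,\iota\psi .
\end{equation}

(a) Equation~\eqref{eq:leibniz} gives $w'\iota\psi=0$ for $w\in W_1$. Since $m-1<(d-1)+k$, induction gives $\iota\psi=\omega_1'\chi$ with $\chi\in\cA'_{m-d}$. Taking $w=w_0$ in Eq.~\eqref{eq:leibniz} gives $\psi'=w_0'\iota\psi=\omega'\chi$. Hence
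\begin{equation}
\psi-\omega\chi=\sum_\sigma e_\sigma\xi_\sigma,\qquad \xi_\sigma\in\cA'_{m-1}.
\end{equation}
The left side is annihilated by $W$, so $w'\xi_\sigma=0$ for all $w\in W$. Since $m-1<d+(k-1)$, induction gives $\xi_\sigma\in\omega'\cA'$. Finally, $e_\sigma\omega'=e_\sigma\omega=\pm\omega e_\sigma$, so $\psi\in\omega\cA$.

(b) Repeated use of Eq.~\eqref{eq:leibniz} gives
\begin{equation}
0=\iota(\omega_1w_0\phi)=\pm\,\omega_1'\,(\phi'-w_0'\iota\phi).
\end{equation}
By induction for $W_1$, the bracket lies in $W_1'\cA'$. Thus $\phi'=\sum_iw_i'\chi_i$ with $w_i\in W$ and $\chi_i\in\cA'_{j-1}$. It follows that $\phi-\sum_iw_i\chi_i=\sum_\sigma e_\sigma\xi_\sigma$ with $\xi_\sigma\in\cA'_{j-1}$. This state is annihilated by $\omega$, so $\omega'\xi_\sigma=0$. Since $j-1\le k-1$, induction gives $\xi_\sigma\in W'\cA'$. As $e_\sigma w'=-we_\sigma$, we obtain $\phi\in W\cA$.
\end{proof}

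Surplus $1$ follows from a simple physical condition.

\begin{corollary}
\label{cor:density}
Let $W\subseteq V$ have dimension $d$, and suppose that its unprojected Slater determinant has density $\nu_x<1$ on every site. Then the projected determinant $\omega$ is nonzero. Up to a factor, it is the only state with at most $d$ atoms that is annihilated by $W$.
\end{corollary}

\begin{proof}
Let $\Pi$ project onto $W$, and let $1_X$ project onto the orbitals supported in $X$. Evaluating $\operatorname{Tr}(\Pi1_X)$ in an orthonormal basis of $W$ that extends one of $W(X)$ gives
\begin{equation}
\label{eq:trace}
d(X)\le\operatorname{Tr}(\Pi1_X)=\sum_{x\in X}\nu_x<|X|
\end{equation}
for nonempty $X$. So $W$ has surplus $1$. Apply part (a), and part (b) with $\phi=1$.
\end{proof}

\subsection{Stable polynomials}

Gutzwiller projection discards all terms that use a site twice. For a polynomial $f$ in site variables $\zeta_x$ and possibly other variables, let $[f]$ be the result of deleting every monomial divisible by some $\zeta_x^2$. A polynomial is called \emph{stable} if it either vanishes identically or has no zero with all variables in the open upper half-plane. By Hurwitz's theorem, setting a variable to a real value preserves stability.

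The following facts are known~\cite{stable}. We include the short proof.

\begin{lemma}
\label{lem:stable}
Let $Y_i$ and $A_x$ be positive semidefinite Hermitian matrices. Then
\begin{equation}
F=\Big[\det\Big(\sum_is_iY_i+\sum_x\zeta_xA_x\Big)\Big]
\end{equation}
is stable and has real coefficients. Write $F=F_0+\zeta_yF_1$, with $F_0,F_1$ independent of $\zeta_y$, and let $\partial$ be the derivative in any other variable. Then at every real point
\begin{equation}
\label{eq:rayleigh}
F_0\,\partial F_1\le F_1\,\partial F_0 .
\end{equation}
\end{lemma}

\begin{proof}
The determinant is real for real variables. Suppose the matrix has a null vector $\xi$ at a point where all variables have positive imaginary part. Taking the imaginary part of its expectation value shows that every $Y_i$ and $A_x$ annihilates $\xi$. The determinant then vanishes identically, so it is stable in either case.

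Now truncate one variable $\zeta$ at a time. Let $f$ be stable, and fix its other variables in the upper half-plane. If $f|_{\zeta=0}$ is not the zero polynomial, then $f(0)\ne0$. The roots $r_j$ of $f(\zeta)$ lie in the closed lower half-plane, so $f'(0)/f(0)=-\sum_j1/r_j$ has nonpositive imaginary part. For $\operatorname{Im}\zeta>0$ we have $\operatorname{Im}(1/\zeta)<0$, and therefore $f(0)+\zeta f'(0)\ne0$. If instead $f=\zeta g$, the truncation is $\zeta\,g|_{\zeta=0}$, which is again stable.

For Eq.~\eqref{eq:rayleigh}, we may assume $F_1\not\equiv0$. Stability gives $\operatorname{Im}(F_0/F_1)\ge0$ when the other variables lie in the upper half-plane and $F_1\ne0$. Expand about a real point with $F_1\ne0$, giving every variable a small positive imaginary part. This shows that the derivative of $F_0/F_1$ along any positive direction is nonnegative, and hence $\partial(F_0/F_1)\ge0$. Such real points are dense, which proves the inequality.
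\end{proof}

\subsection{Choosing the spin axes adaptively}

Imagine measuring every spin along some axis. The atoms then behave as spinless fermions in a classical spin texture, and their energy is easy to bound. The difficulty is that we do not know which textures occur in the ground state. We avoid it by choosing each axis according to the earlier outcomes, so that \emph{every} possible texture has a gap.\footnote{The reduction to classical spins is in the spirit of Lieb's coherent-state bounds~\cite{lieb}. Adaptive product bases were used by Walgate \emph{et al.}\ to distinguish orthogonal states~\cite{walgate}. The polynomial in Eq.~\eqref{eq:p} is, up to signs, the mixed characteristic polynomial of Marcus, Spielman and Srivastava~\cite{mss}. Their method yields one good outcome, whereas we need a complete basis of them. Combining symmetry with a correlation inequality, as in Step 2, follows Csikv\'ari's treatment of matchings~\cite{csikvari}.}

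\begin{proposition}
\label{prop:gap}
Let $W_0\subset\mathbb R^N$ be invariant under a group of site permutations that can map any site to any other. Let $w_1,\dots,w_n$ be an orthonormal basis of $W_0\otimes\mathbb C^2\subset V$, with $0<n<N$. Then on states with $m\le n$ atoms,
\begin{equation}
\sum_{i=1}^nw_i^*w_i\ \ge\ \big(1-\sqrt{n/N}\big)^2\,(n-m).
\end{equation}
\end{proposition}

\begin{proof}
Put $r=n/N$ and $\gamma=(1-\sqrt r)^2/2$. The sum does not depend on the orthonormal basis. We take $w_{a\sigma}=\sum_x\varphi_a(x)\cd_{x\sigma}$, where $\varphi_a$ is a real orthonormal basis of $W_0$. The vectors $b_x=(\varphi_a(x))_a$ obey $\sum_xb_xb_x^{\mathsf T}=1$.

\smallskip\noindent\emph{Step 1: Reduction to spinless fermions.}
A texture $u$ assigns a unit spinor $u_x$ to every site. The substitution $\cd_{x\sigma}\mapsto\overline{u_{x\sigma}}f_x^\dagger$ defines a map $\pi_u$ from $\cA$ to the spinless Fock space, and it respects products.

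Let $\mathcal U$ be a family of $2^N$ textures whose product vectors $\bigotimes_xu_x$ form an orthonormal basis of $(\mathbb C^2)^{\otimes N}$. For a state $\psi$ with $N_h$ holes,
\begin{equation}
\label{eq:parseval}
\sum_{u\in\mathcal U}\|\pi_u\psi\|^2=2^{N_h}\|\psi\|^2 .
\end{equation}
To see this, let $\psi_Y$ be the spin wavefunction for hole set $Y$. The squared amplitude of $Y$ in $\pi_u\psi$ is the diagonal element of $|\psi_Y\rangle\langle\psi_Y|\otimes1_Y$ in the vector $\bigotimes_xu_x$. Summing over $u$ gives the trace $2^{N_h}\|\psi_Y\|^2$.

Each $w_i\psi$ has $N_h-1$ holes, so
\begin{equation}
\label{eq:reduce}
\sum_i\|w_i\psi\|^2=2^{1-N_h}\sum_{u\in\mathcal U}\sum_i\|\pi_u(w_i)\,\pi_u\psi\|^2 .
\end{equation}
The Gram matrix of the $n$ spinless orbitals $\pi_u(w_i)$ is
\begin{equation}
M_u=\sum_xb_xb_x^{\mathsf T}\otimes u_xu_x^\dagger .
\end{equation}
Suppose $M_u\ge\gamma$. The inner sum in Eq.~\eqref{eq:reduce} is then the expectation value of $\sum_{i=1}^n\lambda_i(1-\hat n_i)$, where $\lambda_i\ge\gamma$ and the $\hat n_i$ are occupations of orthonormal spinless orbitals. At least $n-m$ of these are empty, so the inner sum is at least $\gamma(n-m)\|\pi_u\psi\|^2$. By Eq.~\eqref{eq:parseval}, the proposition follows once we find $\mathcal U$ with $M_u\ge\gamma$ for all $u\in\mathcal U$.

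\smallskip\noindent\emph{Step 2: A gap for unpolarized spins.}
For $2\times2$ density matrices $\rho_x$, define
\begin{equation}
\label{eq:p}
p(s;\rho)=\Big[\det\Big(s+\sum_x\zeta_x\,b_xb_x^{\mathsf T}\otimes\rho_x\Big)\Big]_{\zeta=1}.
\end{equation}
This polynomial is monic of degree $n$ in $s$ and affine in each $\rho_x$. Its roots are real by Lemma~\ref{lem:stable}. If every $\rho_x=u_xu_x^\dagger$ is pure, each term in the sum has rank one. The truncation then does nothing, and $p(s;\rho)=\det(s+M_u)$.

Let $p(s)$ denote the case $\rho_x=\frac12$ for all $x$. It is an average of the pure cases, so $p(s)>0$ for $s>0$. We claim that all its roots lie below $-\gamma$.

Put $A_x=b_xb_x^{\mathsf T}\otimes1$. For a site $y$, consider
\begin{equation}
F=\Big[\det\Big(s+\tau A_y+\tfrac12\sum_x\zeta_xA_x\Big)\Big]=F_0+\zeta_yF_1 .
\end{equation}
The determinant depends on $\tau$ and $\zeta_y$ only through $\tau+\zeta_y/2$, so $\partial_\tau F_0=2F_1$. Now evaluate at $\tau=0$ and $\zeta=1$, where $F=p$. Equation~\eqref{eq:rayleigh} gives
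\begin{equation}
\label{eq:local}
F_0\,\partial_\tau F\le F\,\partial_\tau F_0=2pF_1 .
\end{equation}

The symmetries act on the vectors $b_x$ by orthogonal transformations that permute them, so $F_1$ is the same for every $y$. Euler's identity for a homogeneous polynomial of degree $n$ then gives $NF_1+sp'=np$. Also, since $\sum_yA_y=1$, the sum of $\partial_\tau F$ over $y$ is $p'$. Let $g=p'/p$ and $q=F_1/p$. Summing Eq.~\eqref{eq:local} over $y$ and dividing by $p^2$, we find
\begin{equation}
\label{eq:barrier}
(1-q)\,g\le2Nq,\qquad q=r-\frac{sg}{N},
\end{equation}
for every real $s$ that is not a root.

For $s>0$ we have $g>0$ and $q<r<1$, so $g\le2Nr/(1-r)$. Hence $0$ is not a root, and the largest root is some $-\lambda_*<0$. As $\lambda=-s$ increases from $0$ to $\lambda_*$, the function $q=r+\lambda g/N$ runs continuously from $r$ to $+\infty$. At some $\lambda\in(0,\lambda_*)$ it equals $\sqrt r$, and there $g=N\sqrt r(1-\sqrt r)/\lambda$. Equation~\eqref{eq:barrier} becomes $(1-\sqrt r)^2\le2\lambda$. Thus $\lambda_*>\gamma$, as claimed.

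\smallskip\noindent\emph{Step 3: Keeping the gap for every outcome.}
Visit the sites in any fixed order. Suppose that the sites before $x$ have been assigned pure states, the others are unpolarized, and all roots of $p(s;\rho)$ lie below $-\gamma$.

The number $p(-\gamma;\rho)$ is a real affine function of the Bloch vector of $\rho_x$. It is therefore constant on some diameter of the Bloch ball, and this constant is nonzero. Along that diameter the roots are real and move continuously, so none can cross $-\gamma$. The two endpoints are orthogonal pure states, and both keep all roots below $-\gamma$. Continue separately from each endpoint.

After $N$ steps we have $2^N$ textures. Any two of them have orthogonal spinors at the site where their branches separated, so they form an orthonormal basis. For each of them, $\det(s+M_u)$ has all its roots below $-\gamma$. Hence $M_u\ge\gamma$, as required in Step 1.
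\end{proof}

\section{Systems with one or two holes}

\subsection{A counter-Nagaoka theorem}

The operator $\alpha_{T\uparrow}\alpha_{T\downarrow}$ creates a singlet that resonates over all pairs of sites in $T$. Placing such a singlet in every cell except one, $T_0$, gives the RVB state~\cite{mielke,glittum}
\begin{equation}
\Omega=\prod_{T\ne T_0}\alpha_{T\uparrow}\alpha_{T\downarrow}.
\end{equation}
We now show that this state and its one-atom additions exhaust the ground states.

\begin{theorem}
\label{thm:class}
(a) For $m=m_*$, the ground state is unique. It is the singlet $\Omega$, with $E=-4tN_h$.

(b) For $m=m_*+1$, again $E=-4tN_h$. The ground space is spanned by the states $\cd_{x\sigma}\Omega$ and has dimension $2N-m_*$. Every ground state has total spin $1/2$.

(c) For $m<m_*$, $E>-4tN_h$.

In particular, on the checkerboard and pyrochlore lattices, two holes have a unique singlet ground state and one hole has exactly $N/2+1$ ground-state doublets.
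\end{theorem}

\begin{proof}
Let $W$ be the span of the $\alpha_{T\sigma}$, so that $d=m_*$ and $\omega=\Omega$. The orbital $\sum_Tf_T\alpha_{T\sigma}$ is supported in $X$ exactly when $f$, multiplied by the sublattice sign, is constant on each connected component of $G$ with the edges $X$ removed. If there are $c$ components, then
\begin{equation}
d(X)=2(c-1).
\end{equation}

By symmetry $\nu_x=m_*/N<1$, so Eq.~\eqref{eq:trace} shows that removing at most two edges cannot disconnect $G$. All degrees are even, so every edge cut has even size and therefore has at least four edges. If $c\ge2$, at least four edges of $X$ leave each component, and each edge is counted at most twice. Hence $|X|\ge2c=d(X)+2$, and $W$ has surplus $2$.

By Eq.~\eqref{eq:sos}, the states with energy $-4tN_h$ are those annihilated by $W$. Lemma~\ref{lem:div}(a) shows that for $m\le m_*+1$ they form the space $\Omega\,\cA_{m-m_*}$. This space is zero for $m<m_*$, which proves (c).

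Lemma~\ref{lem:div}(b) with $j=0$ gives $\Omega\ne0$, which proves (a). With $j=1$, it shows that the map $v\mapsto v\Omega$ on $V$ has kernel $W$. Since $\Omega$ is a singlet, this map commutes with spin rotations. The ground space in (b) is thus isomorphic to $V/W$, which has dimension $2N-m_*$ and contains only doublets.
\end{proof}

For $z=4$ and $N=16,32$, the one-hole degeneracies are $18$ and $34$, as found numerically in Ref.~\cite{glittum}. On a fixed lattice, the low-lying levels in each spin sector converge to those of $\hat H$ as $U\to\infty$. The unique singlet in (a) and the value of the spin in (b) therefore persist at sufficiently large finite $U$.

\subsection{Spin-charge separation}

Microscope snapshots of $\Omega$ have a simple description. Let $\beta_x$ be the vector indexed by the cells $T\ne T_0$ whose entry is $1$ if $x\in T$ and $0$ otherwise. Up to a sign, the amplitude of a snapshot is the product of two determinants, formed from the $\beta_x$ of the up spins and of the down spins. Since $G$ is bipartite, such a determinant is $\pm1$ when the sites form a spanning tree of $G$, and zero otherwise. The snapshots are therefore uniformly distributed over ordered pairs of edge-disjoint spanning trees.

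\begin{theorem}
\label{thm:holon}
In the state $\Omega$, holes are anticorrelated at every distance:
\begin{equation}
\langle\hat n_x^h\hat n_y^h\rangle\le\langle\hat n_x^h\rangle\langle\hat n_y^h\rangle\qquad(x\ne y).
\end{equation}
For $z=4$, given one hole at $x$, the other lies in a set $X$ of sites with probability at most $2|X|/N$. The same bound holds for the hole in the one-hole ground state $\cd_{x\sigma}\Omega$, whose spin density is entirely on site $x$.
\end{theorem}

\begin{proof}
By the Cauchy-Binet formula, the generating function of the occupied sites is proportional to
\begin{equation}
F=\Big[\det\Big(\sum_x\zeta_x\beta_x\beta_x^{\mathsf T}\Big)^2\Big]
=\Big[\det\Big(\sum_x\zeta_x\beta_x\beta_x^{\mathsf T}\otimes1_2\Big)\Big].
\end{equation}
Apply Eq.~\eqref{eq:rayleigh} with $\partial=\partial/\partial\zeta_x$ at $\zeta=1$, and add $F_1\partial F_1$ to both sides. This gives $F\,\partial F_1\le F_1\,\partial F$. The occupations of $x$ and $y$ thus have nonpositive covariance, and so do the hole numbers.

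For $z=4$, uniqueness and symmetry give $\langle\hat n_y^h\rangle=2/N$. The conditional probability of a hole at $y$ is then at most $2/N$. Finally, $\cd_{x\sigma}\Omega$ is obtained by filling site $x$ in the singlet $\hat n_x^h\Omega$. Its hole has this same conditional distribution, and $\langle\hat{\mathbf S}_y\rangle=0$ for $y\ne x$.
\end{proof}

The probability of finding a hole within any fixed distance of the other hole, or of the added spin, thus vanishes as $N\to\infty$.

\section{Systems at finite doping}

\subsection{Equation of state}

For $m<m_*$ the model is no longer solved by Eq.~\eqref{eq:sos}. For tetrahedra this is the case at every nonzero hole density in a large system. We can nevertheless compare the excess energy $E+4tN_h$ with the cost of emptying the top of a free Fermi sea.

Let $n(\epsilon)$ be the number of indices $i$ with $\epsilon_i>\epsilon$, and write $a_+=\max(a,0)$. In units of $t$, the free-fermion cost is
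\begin{equation}
K=\sum_{i>m}\epsilon_i=\int_0^\infty\big(n(\epsilon)-m\big)_+\,d\epsilon .
\end{equation}

\begin{theorem}
\label{thm:energy}
For every $m\le m_*$,
\begin{equation}
\label{eq:main}
\int_0^\infty\Big(1-\sqrt{n(\epsilon)/N}\Big)^2\big(n(\epsilon)-m\big)_+\,d\epsilon
\ \le\ \frac{E+4tN_h}{t}\ \le\ K .
\end{equation}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:modes} can be written as
\begin{equation}
\hat Q=\int_0^\infty\sum_{i\le n(\epsilon)}v_i^*v_i\ d\epsilon .
\end{equation}
For each $\epsilon$, the orbitals in the sum span a spectral subspace of the hopping matrix. This subspace is real, independent of spin and invariant under the lattice symmetries. Its dimension is at most $m_*<N$. Apply Proposition~\ref{prop:gap} when $n(\epsilon)>m$, and positivity otherwise. This gives the lower bound.

For the upper bound, take the projected Fermi sea $\psi=v_1\cdots v_m$. It is nonzero, because it is a factor of $v_1\cdots v_{m_*}$, which is a nonzero multiple of $\Omega$. We have $v_i\psi=0$ for $i\le m$ and $\|v_i\psi\|\le\|\psi\|$ for $i>m$. Hence $\langle\psi|\hat Q|\psi\rangle\le K\|\psi\|^2$.
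\end{proof}

Since $n(\epsilon)\le4N/z$, the theorem implies
\begin{equation}
\big(1-2/\sqrt z\big)^2\,tK\ \le\ E+4tN_h\ \le\ tK .
\end{equation}
For $z>4$ this fixes the excess energy within a constant factor. On the lattice of octahedra, the excess energy per site therefore rises from the solvable point $\delta=1/3$ with the exact exponent $5/3$.

For tetrahedra the solvable point is the Mott insulator itself. Let $e(\delta)$ be the ground-state energy per site in the thermodynamic limit. As for any finite-range lattice model, this limit exists and is convex. Let $I(\epsilon)$ be the limiting fraction of Laplacian eigenvalues below $\epsilon$, so that $n(\epsilon)/N\to1-I(\epsilon)$. Using $1-\sqrt{1-I}\ge I/2$, Eq.~\eqref{eq:main} gives
\begin{equation}
\frac14\int_0^\infty I^2\,(\delta-I)_+\,d\epsilon\ \le\ \frac{e(\delta)+4t\delta}{t}\ \le\ \int_0^\infty(\delta-I)_+\,d\epsilon .
\end{equation}

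The Laplacians of the square ($D=2$) and diamond ($D=3$) lattices each have a single quadratic minimum. Thus $I(\epsilon)$ is asymptotic to a constant times $\epsilon^{D/2}$ at small $\epsilon$. With positive constants $c$ and $C$, we obtain
\begin{equation}
\label{eq:eos}
c\,t\,\delta^{3+2/D}\ \le\ e(\delta)+4t\delta\ \le\ C\,t\,\delta^{1+2/D}.
\end{equation}
On the checkerboard lattice $I(\epsilon)\simeq\epsilon/4\pi$, and the two bounds are asymptotic to $\pi t\delta^4/12$ and $2\pi t\delta^2$.

\subsection{Absence of phase separation from the insulator}

A doped Mott insulator may lower its energy by expelling its holes into a hole-rich region~\cite{ekl}. The density then jumps as the chemical potential leaves the Mott plateau. The lower bound in Eq.~\eqref{eq:eos} rules this out.

\begin{corollary}
On the checkerboard and pyrochlore lattices at zero temperature, the undoped insulator does not coexist with any phase of positive hole density. The system is undoped for chemical potential $\mu\ge4t$. For $\mu=(4-\eta)t$ with small $\eta>0$, every equilibrium hole density obeys
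\begin{equation}
c'\eta^{D/2}\le\delta\le C'\eta^{D/(2D+2)},
\end{equation}
with positive constants $c'$ and $C'$.
\end{corollary}

\begin{proof}
Coexistence with a density $\delta_1>0$ would make $e$ linear on $[0,\delta_1]$. This is impossible, since Eq.~\eqref{eq:eos} gives $e(\delta)/\delta\to-4t$ as $\delta\to0$, while $e(\delta_1)/\delta_1>-4t$.

The equilibrium density minimizes $f(\delta)-\eta\delta$, where $f=e/t+4\delta$. For $\eta\le0$ the only minimizer is $\delta=0$. For $\eta>0$, comparison with $\delta=0$ gives $c\delta^{3+2/D}\le\eta\delta$, which is the upper bound. A trial density equal to a small multiple of $\eta^{D/2}$ shows that the minimum is at most $-c'\eta^{1+D/2}$. Since $f\ge0$, the lower bound follows.
\end{proof}

\subsection{Spin correlations around a hole}

The microscope signature of kinetic magnetism is a three-point hole-spin-spin correlator. For $z=4$, each site faces two triangles, one in each of its tetrahedra. Define
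\begin{equation}
\hat R_T=\sum_{x\in T}\hat n_x^h\sum_{\{y,y'\}\subset T\setminus\{x\}}\hat{\mathbf S}_y\cdot\hat{\mathbf S}_{y'},
\qquad C_h=\frac1{6N_h}\sum_T\langle\hat R_T\rangle ,
\end{equation}
where $\hat{\mathbf S}$ is the spin-$1/2$ operator. Thus $C_h$ is the mean spin correlation on the six bonds facing a hole, conditioned on the hole being present. It is zero for uncorrelated, unpolarized spins, and $+1/4$ in a Nagaoka ferromagnet.

\begin{theorem}
\label{thm:polaron}
For $z=4$ and $N_h\ge1$, every state has $C_h\ge-1/4$. Every ground state also obeys
\begin{equation}
C_h\le-\frac14+\frac{K}{4N_h}.
\end{equation}
In particular, $C_h=-1/4$ for one or two holes, and $C_h=-1/4+O(\delta^{2/D})$ in the thermodynamic limit.
\end{theorem}

\begin{proof}
The operator $\hat R_T+\frac34\hat n_T^h$ depends only on the hole number and total spin of the cell, and both commute with $\hat Q_T$. It vanishes if the cell has no hole or if its spin is not maximal. For maximal spin and $h=1,2,3,4$ holes, it equals $\frac32,2,\frac94,3$ respectively. Each value is at most $\frac32h$.

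In a sector of maximal spin the atoms move as spinless fermions, with levels $-3,1,1,1$ in units of $t$. For $1\le h\le3$ their energy is at least $-h$, so Eq.~\eqref{eq:QT} gives $\hat Q_T\ge h$. For $h=4$, $\hat Q_T=8$. Therefore
\begin{equation}
0\le\hat R_T+\tfrac34\hat n_T^h\le\tfrac32\hat Q_T .
\end{equation}
Sum over $T$ and use $\sum_T\hat n_T^h=2N_h$. In a ground state, Theorems~\ref{thm:class} and~\ref{thm:energy} give $\langle\hat Q\rangle\le K$, with $K=0$ for $N_h\le2$.
\end{proof}

The square-lattice Laplacian obeys $\epsilon(\mathbf k)\le|\mathbf k|^2$. In the thermodynamic limit this gives $K/N\le2\pi\delta^2$ for $\delta\le\pi/4$, and hence $C_h\le-\frac14+\frac\pi2\delta$. On the checkerboard lattice, the surroundings of a hole are thus antiferromagnetic for every doping below $1/2\pi\approx16\%$.

\section{Open directions}

The checkerboard model is close to existing experiments. In the Lieb lattice realized by the Harvard group~\cite{lebrat}, the $B$ and $C$ sites are the edges of a square lattice of $A$ sites. Suppose the $A$ sites are raised by an offset $\Delta$ much larger than the bare tunneling $t_0$, so that they stay empty. To second order, the four sites around each $A$ site are then coupled with the same amplitude $t=t_0^2/\Delta$, and with the sign used here. Theorems~\ref{thm:holon} and~\ref{thm:polaron} give parameter-free benchmarks for such a simulator in the limit of strong interactions and low temperature.

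Several questions remain open. Our results concern corner-sharing lattices and do not settle the Haerter-Shastry problem on the triangular lattice. We have not proved that the spin correlations of $\Omega$ decay with distance, nor bounded how the interaction strength needed for Theorem~\ref{thm:class} grows with $N$. For tetrahedra the two exponents in Eq.~\eqref{eq:eos} differ. The doping transition is continuous, but its critical exponent is still unknown.

\end{document}
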